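# A short construction of compact curve shortening flows out of a cusp of finite area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourni and Reiris proved that a noncompact plane curve with a monotone cusp of finite area is the initial datum of a compact curve shortening flow. We give a short proof under weaker hypotheses. Two explicit barriers bound the length of the approximating flows at positive times. The elementary inequality $\int\max|\kappa|\,dt\le 3L$ then gives a smooth limit at one time, and the area formula identifies the limit at all later times.

## 1. Introduction

A *flow* is a smooth family of immersions $\gamma(\cdot,t):S^1\to\mathbb R^2$ with $\partial_t\gamma=\vec\kappa$. It is *embedded* if each $\gamma(\cdot,t)$ is an embedding. We write $\Gamma_t=\gamma(S^1,t)$. A *smooth Jordan domain* is the bounded open set $D$ enclosed by a smooth embedded closed curve, and $|D|$ is its area.

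Bourni and Reiris [BR] consider curves $\Gamma_0$ with the following properties.

1. $\Gamma_0$ is a smooth embedded curve diffeomorphic to $(0,1)$. It separates the plane into two regions, one of which has finite area $A_0>0$.
2. For some $a+1<b$ and $c>0$, we have $\Gamma_0\subset(a,\infty)\times(-c,c)$, and $\Gamma_0\cap\{x\ge b\}$ consists of the graphs of two smooth functions $u^-<0<u^+$ on $[b,\infty)$. Both tend monotonically to $0$ at infinity, and their derivatives tend to $0$.

**Theorem 1.** *For such a curve there is an embedded flow $\gamma:S^1\times(0,\frac{A_0}{2\pi})\to\mathbb R^2$ such that every point of $\Gamma_t$ is within distance $\sqrt{2t}$ of $\Gamma_0$. Moreover, $\operatorname{dist}(z,\Gamma_t)\to0$ as $t\to0$ for each $z\in\Gamma_0$.*

In particular, $\Gamma_t$ lies in the $\varepsilon$-neighbourhood of $\Gamma_0$ for $0<t<\varepsilon^2/2$. This is the main theorem of [BR].

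### Previous work

As recounted in [BBF], a solution of this kind was first described by Ilmanen [I, Example 7.3], and Peachey [P] gave a construction for a particular cusp. The simplest proof of the general statement known to me is that of [BR]. It covers the approximating flows by families of rectangles adapted to the body and to the cusp. In each rectangle it obtains a gradient bound from Angenent's intersection-number theorem, and then applies the local curvature estimates of Ecker and Huisken. Bourni, Burns and Flook [BBF] extended the construction to certain hypersurfaces of revolution, using the confinement lemma of [BR] and gradient estimates for graphs.

For rough *compact* initial data, Lauer [L] and Lam–Lauer [LL] obtain smoothness from length bounds at positive times, which they prove by counting intersections. We use none of these results.

### What is new

The proof below needs no intersection counting, gradient estimate, localized curvature estimate or covering argument. It uses only the following properties of the enclosed region.

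**Theorem 2.** *Let $\Omega$ be the union of smooth Jordan domains $\Omega_1\subset\Omega_2\subset\cdots$. Assume:*

*(a) $\Omega\subset\{x>0,\ |y|\le g(x)\}$, where $g:\mathbb R\to(0,\infty)$ is bounded, continuous and nonincreasing, with $\int_0^\infty g<\infty$;*

*(b) $M:=\sup_n\int_{\partial\Omega_n}e^{-x}\,ds<\infty$.*

*Put $T=|\Omega|/2\pi$. Then there is an embedded flow on $(0,T)$, shrinking to a round point at time $T$, with the following property. If $\operatorname{dist}(z,\partial\Omega)>\sqrt{2t}$, then $z\notin\Gamma_t$, and $\Gamma_t$ encloses $z$ if and only if $z\in\Omega$.*

Thus the ends need not be graphs, need not be monotone, and need not lie on opposite sides of the axis.

Several ideas are borrowed. Nested approximations and the area formula are used together in [L, LL]. The moving semicircle in Lemma 3 replaces the familiar thin grim reaper barrier. The proof of Lemma 4 follows the device of Foias, Guillopé and Temam [FGT] for the Navier–Stokes equations, in which an energy inequality is divided by a power of the energy.

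## 2. Standard facts

We use three standard facts about closed curves; see [ACGL, H] for expositions. All three are also used in [BR].

**(A) The Gage–Hamilton–Grayson theorem** [GH, G]. The boundary of a smooth Jordan domain $D$ evolves by an embedded flow for $0\le t<|D|/2\pi$ and shrinks to a round point. The enclosed domains $D(t)$ satisfy $|D(t)|=|D|-2\pi t$.

**(B) Comparison.** As long as both flows exist, $D\subset D'$ implies $D(t)\subset D'(t)$, and domains with disjoint closures stay disjoint. A disc of radius $r$ evolves to the concentric disc of radius $\sqrt{r^2-2t}$.

**(C) Compactness under a curvature bound.** Suppose a sequence of flows on an open time interval $I$ has uniformly bounded position, length and curvature. After time-independent reparametrizations, a subsequence converges smoothly on compact subsets of $S^1\times I$ to an immersed flow. This follows from the usual estimates for derivatives of curvature and the Arzelà–Ascoli theorem.

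Let $s$ be arclength and put $\Box=\partial_t-\partial_s^2$. Along a flow $\gamma=(x,y)$,
$$\Box x=\Box y=0,\qquad \Box\kappa=\kappa^3,\qquad \partial_t\,ds=-\kappa^2\,ds .$$
If a negative function $f$ first reaches $0$ at an interior point of its domain, then $f_t\ge0\ge f_{ss}$ there, so $\Box f\ge0$.

From now on, $\Omega_n$ is as in Theorem 2. Its evolution $\Omega_n(t)$ exists for $0\le t<T_n:=|\Omega_n|/2\pi$, and $T_n\uparrow T$.

## 3. The length bound

**Lemma 3.** *There is a continuous function $R$ on $(0,T)$, independent of $n$, such that $\partial\Omega_n(t)$ lies in $\{0\le x\le R(t)\}$ and has length at most $Me^{R(t)+t/4}$. All these curves lie in one horizontal strip.*

*Proof.* Since $\Box x=0$, the inequality $x\ge0$ is preserved.

*Step 1: the cusp stays thin.* Put
$$U(x)=\int_{\mathbb R}e^{-|\sigma|}g(x-\sigma)\,d\sigma .$$
Like $g$, this function is positive, bounded, nonincreasing and integrable on $(0,\infty)$. The range $\sigma>0$ alone contributes at least $g(x)$, so $U>g$. Also, $U$ is $C^2$ and $U''=U-2g<U$.

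On the evolving curve, the functions $f=\pm y-e^tU(x)$ are initially negative. Since $0\le x_s^2\le1$,
$$\Box f=-e^t\,(U-U''x_s^2)<0 .$$
They therefore stay negative, and
$$|y|<W(x):=e^TU(x)\quad\text{on }\partial\Omega_n(t).\tag{1}$$

*Step 2: a semicircle pushes the tip in from infinity.* For $t>0$, define $\xi(t)\in\mathbb R$ and $w(t)>0$ by
$$2\int_{\xi(t)}^\infty W=t,\qquad w(t)=W(\xi(t)).$$
Then $\xi'=-1/(2w)$ and $w'\ge0$, and $\xi(t)\to\infty$ as $t\to0$. Consider
$$f=(x-\xi)^2+y^2-w^2$$
on the part of $\partial\Omega_n(t)$ where $x\ge\xi(t)$. This part is empty for small $t$, and (1) gives $f<0$ wherever $x=\xi$. So if $f<0$ ever fails on this part, it first fails at a point with $f=0$ and $0<x-\xi\le w$. At that point $\Box f\ge0$. However,
$$\Box f=\frac{x-\xi}{w}-2-2ww'\le-1 .$$
Hence $f<0$ throughout, and $x\le R(t):=\xi(t)+w(t)$ on the whole curve.

*Step 3: weighted length.* Since $|x_t|\le|\kappa|$,
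$$\frac d{dt}\int e^{-x}ds\le\int e^{-x}\big(|\kappa|-\kappa^2\big)\,ds\le\frac14\int e^{-x}ds .$$
Thus $\int e^{-x}ds\le Me^{t/4}$. As $x\le R(t)$, the length is at most $Me^{R(t)+t/4}$. ∎

## 4. From length to curvature

**Lemma 4.** *For any flow on $[t_0,t_1]$, the length $L(t)$ and the maximal curvature $K(t)=\max|\kappa(\cdot,t)|$ satisfy*
$$\int_{t_0}^{t_1}K\,dt\le3L(t_0).$$

*Proof.* Put $E=\int\kappa^2ds$ and $G=\int\kappa_s^2\,ds$. The evolution equations give
$$L'=-E,\qquad E'=-2G+\int\kappa^4ds\le-2G+K^2E .$$
A closed curve has $\int|\kappa|\,ds\ge2\pi$, so $LE\ge4\pi^2$ by Cauchy–Schwarz.

At some point of the curve, $\kappa^2\le E/L$. Integrating $(\kappa^2)_s$ along both arcs from that point to a maximum point gives
$$K^2\le\frac EL+\int|\kappa\kappa_s|\,ds\le\frac{E^2}{4\pi^2}+\sqrt{EG}.$$
Hence $K^4\le E^4+2EG$. With $\lambda=K/E$, it follows that
$$\Big(\frac1E\Big)'\ge\frac{2G-K^2E}{E^2}\ge E(\lambda^4-\lambda^2-1)\ge E(\lambda-3)=K+3L' .$$
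The third inequality holds because $(\lambda^2-1)^2+(\lambda^2-\lambda+1)>0$. Integrating and using $0<1/E\le L$, we obtain
$$\int_{t_0}^{t_1}K\,dt\le3L(t_0)-3L(t_1)+\frac1{E(t_1)}\le3L(t_0).\qquad∎$$

**Lemma 5.** *There are arbitrarily small $\tau>0$ for which a subsequence of the curves $\partial\Omega_n(\tau)$, suitably parametrized, converges smoothly to an embedding of $S^1$.*

*Proof.* Fix $0<\delta<T/3$, and consider only those $n$ with $T_n>3\delta$. By Lemmas 3 and 4, there are times $t_n\in[\delta,2\delta]$ and a constant $\Lambda$, independent of $n$, such that $|\kappa|\le\Lambda$ on $\partial\Omega_n(t_n)$. Enlarge $\Lambda$ so that $\eta:=1/(4\Lambda^2)\le\delta$.

Since $\Box(\kappa^2)\le2\kappa^4$, the maximum principle gives $\kappa^2\le2\Lambda^2$ on $[t_n,t_n+\eta]$. Along a subsequence the $t_n$ converge, so these intervals eventually contain a common open interval $I\subset(\delta,3\delta)$. By Lemma 3 and (C), a further subsequence converges smoothly to an immersed flow $\tilde\gamma$ on $I$.

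Fix $\tau\in I$. We show that $\tilde\gamma(\cdot,\tau)$ is an embedding. Suppose two of its branches meet. They must be tangent, since a transverse crossing would persist in the embedded approximating curves. Near the meeting point, and for times near $\tau$, they are therefore graphs over the common tangent line of two solutions $v_1,v_2$ of
$$v_t=\frac{v_{XX}}{1+v_X^2}.$$
The corresponding graphs of each approximating flow are disjoint, hence ordered, so $v_1-v_2$ does not change sign. This difference solves a linear parabolic equation and has an interior zero at time $\tau$. By the strong maximum principle, $v_1=v_2$ at time $\tau$.

Thus any two branches that meet coincide near the meeting point. It follows that $\tilde\gamma(\cdot,\tau)$ is an $m$-fold covering of a smooth embedded closed curve, and so has turning number $\pm m$. It is also a smooth limit of embeddings, which have turning number $\pm1$. Hence $m=1$. ∎

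## 5. Proofs of the theorems

*Proof of Theorem 2.* By (B), the domains $\Omega_n(t)$ increase with $n$. For $0<t<T$, define
$$V(t)=\bigcup_{n:\,T_n>t}\Omega_n(t),\qquad \Gamma_t=\partial\,\overline{V(t)} .$$
By (A), $|V(t)|=|\Omega|-2\pi t$.

Take $\tau$ as in Lemma 5, and let $D$ be the domain enclosed by the limit curve. Smooth convergence gives $|D|=|\Omega|-2\pi\tau$. If $z\in V(\tau)\setminus\partial D$, then $\partial\Omega_n(\tau)$ winds around $z$ for all large $n$, and hence so does $\partial D$. The open set $V(\tau)$ therefore lies in $\overline D$, and so in $D$.

Now evolve $D$, starting at time $\tau$. By (A) and (B), we obtain smooth Jordan domains $D(t)$ for $\tau\le t<T$, with
$$V(t)\subset D(t),\qquad |D(t)|=|\Omega|-2\pi t=|V(t)| .$$
So $V(t)$ is dense in $D(t)$, and $\Gamma_t=\partial D(t)$. Thus the curves $\Gamma_t$ form an embedded flow on $[\tau,T)$ and shrink to a round point.

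The curves $\Gamma_t$ do not depend on $\tau$, and $\tau$ can be arbitrarily small. Two embedded flows with the same images differ by a time-independent reparametrization, because both move in the normal direction. Fixing a parametrization of $\Gamma_{T/2}$ therefore gives a single embedded flow on $S^1\times(0,T)$.

Finally, suppose $\operatorname{dist}(z,\partial\Omega)>r>\sqrt{2t}$. Let $B$ be the open disc of radius $\sqrt{r^2-2t}$ about $z$.

- If $z\in\Omega$, the closed disc of radius $r$ about $z$ lies in $\Omega_n$ for large $n$. By (B), $B\subset V(t)$, so $z$ is strictly inside $\Gamma_t$.
- If $z\notin\Omega$, that closed disc misses every $\overline{\Omega_n}$. By (B), $B$ misses $V(t)$, so $z$ is strictly outside $\Gamma_t$. ∎

*Proof of Theorem 1.* Translate so that $a=0$, and let $\Omega$ be the region of finite area. Then $\partial\Omega=\Gamma_0$ and $\Omega\subset(0,\infty)\times(-c,c)$. In $\{x\ge b\}$, the region is given by $u^-<y<u^+$.

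The function $h=u^+-u^-$ is positive and nonincreasing, and $\int_b^\infty h\le A_0$. So (a) holds with $g(x)=C\,h(\max\{x,b\})$ for a sufficiently large constant $C$.

For integers $n>b+1$, obtain $\Omega_n$ from $\Omega\cap\{x<n\}$ by rounding off its two convex corners from the inside. Do this within $\{x>n-1\}$, using arcs of total length at most $1$. These smooth Jordan domains increase to $\Omega$, and
$$\int_{\partial\Omega_n}e^{-x}ds\le\int_{\Gamma_0}e^{-x}ds+2c+1 .$$
The right side is finite, because $\Gamma_0$ consists of a compact arc and two bounded monotone graphs, on which $ds\le dx+|dy|$. So (b) holds, and Theorem 2 gives an embedded flow on $(0,A_0/2\pi)$ with $\Gamma_t$ within distance $\sqrt{2t}$ of $\Gamma_0$.

Every disc centred on $\Gamma_0$ contains a point of $\Omega$ and a point outside $\overline\Omega$. By Theorem 2, $\Gamma_t$ separates these two points for all small $t$, and hence meets the disc. This proves the last assertion. ∎

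**Remark.** The hypothesis $(u^\pm)'\to0$ was not used. The same deduction applies to any smooth graphical ends $u^-<u^+$ with $|u^\pm|\le g$, for some $g$ as in (a), and $\int_b^\infty e^{-x}|(u^\pm)'|\,dx<\infty$. An example is $u^\pm(x)=x^{-2}(2\sin(x^4)\pm1)$ on $[1,\infty)$. These ends cross the axis infinitely often and have unbounded slope.
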